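\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tTr}{tTr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A logarithmic limit on the accuracy of\\ block-tensor renormalization in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Area laws suggest that blocking a tensor network without entanglement filtering
is a poor renormalization group (RG) map in three dimensions (3D). The evidence
has been a scaling argument, a toy model and numerics at small bond dimension.
We prove a quantitative form of this claim for the Ising model at every finite
positive temperature, including the critical one. For the higher-order tensor
RG with bond dimension $\chi$ and \emph{any} choice of isometries, the error of
the free energy per site is at least $c/(\log\chi)^2$. In dimension $d\ge3$ the
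bound is $c(\log\chi)^{-2/(d-2)}$. At high temperature this rate is attained,
whereas in 2D the same class of maps converges as a power of $\chi$. For the
untruncated 3D map, we prove that the entanglement entropy of a face grows at
least linearly with the block size, and that no choice of gauge and
normalization makes the flow converge to a tensor with a nonzero partition
function.
\end{abstract}

\section{Introduction}\label{sec:intro}

A real-space renormalization group (RG) replaces a block of a lattice model by a
single effective object~\cite{Kadanoff}. In the tensor-network version of this
idea~\cite{LevinNave}, the object is a tensor with one leg for each face of the
block, and the approximation consists of keeping $\chi$ states on each leg. A
standard realization in three dimensions (3D) is the higher-order tensor
renormalization group (HOTRG)~\cite{HOTRG}. The value of such a method depends
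on how quickly its error decreases with $\chi$.

There are reasons to expect a slow decrease. Levin and Nave~\cite{LevinNave},
and Hauru, Delcamp and Mizera~\cite{Gilt}, noted that short-range entanglement
accumulates under blocking in 3D. Lyu and Kawashima~\cite{LK}, whose paper is
our starting point, took from field theory the law $S=\alpha L-F$ for the
entropy of one face of a block of side $L$. They argued from it that the exact
block-tensor map has no proper fixed points and that its truncation is
unreliable. They supported this with an edge-double-line toy model and with
HOTRG data for $\chi\le22$.

Three questions remain. Does the linear growth hold for the Ising tensor itself?
Can a non-unitary change of gauge, which alters $S$, rescue the flow? And how
large is the error in a physical quantity, if the truncations are chosen in the
best possible way? We answer these questions with proofs. The main result
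concerns the last one. Let $\varepsilon(\chi)$ be the smallest free-energy error
of a block-tensor scheme with bond dimension $\chi$, as defined in
Section~\ref{sec:criteria}. For the 3D Ising model at any inverse temperature
$0<\beta<\infty$,
\begin{equation}\label{eq:headline}
 \varepsilon(\chi)\ge\frac{c(\beta)}{(\log\chi)^2}\qquad(\chi\ge2),
\end{equation}
with an explicit $c(\beta)>0$. An accuracy $\varepsilon$ therefore needs a bond
dimension exponential in $\varepsilon^{-1/2}$. At high temperature we prove a
matching upper bound in 3D and a power-law upper bound in 2D.

Work since Ref.~\cite{LK} has concentrated on maps that do filter entanglement,
following the 2D methods of Refs.~\cite{GuWen,TNR}. Lyu and Kawashima built a
numerical 3D scheme~\cite{LK2}. Ebel~\cite{Ebel} constructed an exact 3D map
that contracts to the high-temperature fixed point, extending the 2D theorem of
Kennedy and Rychkov~\cite{KR}. On the negative side, Ebel, Kennedy and Rychkov
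announced, in a paper on 2D models, an argument that a map without disentangling
has no Hilbert--Schmidt fixed point describing a nontrivial conformal field
theory~\cite{EKR}. Rigorous upper bounds on entanglement are known for quantum
Ising ground states~\cite{GOS,AW}. We know of no earlier proof of a linear lower
bound on the entropy of the Ising block tensor, or of a lower bound on the error
of the iterated, truncated 3D map.

\section{Criteria for a block-tensor map}\label{sec:criteria}

Ref.~\cite{LK} asks that an RG map preserve the partition function
approximately and that it produce the expected flows. This section makes both
requirements precise.

We work on $\mathbb Z^d$, $d\ge2$, with $0<\beta<\infty$ and $t=\tanh\beta$. For
a spin $\sigma=\pm1$, define $w_\sigma\in\mathbb R^2$ by
\[
 w_\sigma(\tau)=\sqrt{\tfrac12\cosh\beta}\,\bigl(1+\sqrt t\,\sigma\tau\bigr)>0,
 \quad\tau=\pm1,\qquad\text{so that}\qquad
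 w_\sigma^Tw_{\sigma'}=e^{\beta\sigma\sigma'} .
\]
The Ising model is the network of the tensor $A=\sum_\sigma w_\sigma^{\otimes2d}$,
whose legs we label $\pm1,\dots,\pm d$. Up to an orthogonal change of basis,
this is the initial tensor of Ref.~\cite{HOTRG}. Let $f$ be the
infinite-volume limit of $\log Z$ per site; we call it the free energy.

Contracting the copies of $A$ in a box $\Omega$ gives the exact block tensor
$A_\Omega$, written $A_L$ for a cube of side $L$. The open legs on each face are
grouped into one leg. If $M$ is the block tensor viewed as a matrix whose row
index is one face, the density matrix of that face is $\rho=MM^T/\Tr MM^T$, and
its entropy is $S=-\Tr\rho\log\rho$. By reflection symmetry, opposite faces have
the same real matrix $\rho$.

We write $\|\cdot\|_p$ for Schatten norms. Thus $\|\cdot\|_\infty$ is the
operator norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm, which we also use
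for tensors. If no leg is joined to another leg of the same tensor, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \|\text{contraction of }T,T',\dots\|_2\le\|T\|_2\|T'\|_2\cdots .
\end{equation}

A \emph{block-tensor scheme} with bond dimension $\chi\ge2$ starts from $T_0=A$
and obtains $T_{k+1}$ in two steps.

\emph{Step (i):} join two copies of $T_k$ along direction $1+(k\bmod d)$, and
group the legs face by face.

\emph{Step (ii):} apply to each leg a linear map of operator norm at most one,
into a space of dimension at most $\chi$. Opposite legs have equal dimensions.

In the HOTRG the maps on opposite legs are $U^\dagger$ and $U^T$, for an
isometry $U$ found by a singular value decomposition. We allow any choice,
including one optimized with full knowledge of the model.

The tensor $T_k$ stands for $2^k$ sites. By Eq.~\eqref{eq:CS},
$2^{-k}\log\|T_k\|_2$ does not increase with $k$. The free energy computed by
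the scheme, and the best possible error, are
\begin{equation}\label{eq:fchi}
 f_\chi=\lim_{k\to\infty}2^{-k}\log\|T_k\|_2=\inf_k2^{-k}\log\|T_k\|_2,
 \qquad
 \varepsilon(\chi)=\inf_{\text{schemes}}|f-f_\chi| .
\end{equation}
In practice one often uses $\tTr T_k$, the trace over all pairs of opposite
legs, in place of the norm. Since $|\tTr T_k|\le\chi^{d/2}\|T_k\|_2$, our lower
bound on $f-f_\chi$ applies to that estimate too. For the schemes behind our
upper bounds, the two estimates agree.

The first requirement is then that $\varepsilon(\chi)$ decay quickly. For the
second we ask very little: after suitable gauge transformations and rescalings,
some subsequence of the exact tensors $A_L$ should converge in Hilbert--Schmidt
norm to a tensor whose partition function is nonzero on some torus of side at
least three.

\section{Block tensor and reflection positivity}\label{sec:RP}

A truncated tensor need not have positive entries, so it no longer describes a
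spin model. We control it by a quantity that does not need positive entries.

The \emph{mirror image} of a $2d$-leg tensor in direction $i$ is obtained by
exchanging the legs $\pm i$ and taking the complex conjugate. Fill a torus with
even sides $\mathbf m=(m_1,\dots,m_d)$ by starting from $T$ and taking the mirror
image at every move to a neighboring site. We call this the network generated by
$T$. Let $N_{\mathbf m}(T)$ be its value raised to the power $1/(m_1\cdots m_d)$.

If $M$ is the transfer matrix of one layer perpendicular to direction 1, the
value of the network is $\Tr(MM^\dagger)^{m_1/2}\ge0$. Hence
\begin{equation}\label{eq:layer}
 N_{\mathbf m}(T)=\|M\|_{m_1}^{1/(m_2\cdots m_d)},
\end{equation}
and likewise in the other directions. It follows that $N_{\mathbf m}$ is
non-increasing in each $m_i$. We define the \emph{reflection norm} $N(T)$ as its
limit when all $m_i\to\infty$. The next lemma is a tensor form of the chessboard
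estimate of Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}. Norms of this type
are also familiar in graph theory~\cite{Hatami}.

\begin{lemma}\label{lem:N}
\leavevmode
\begin{enumerate}
\item[(a)] Applying a linear map $O$ to one leg multiplies $N$ by at most
$\|O\|_\infty$.
\item[(b)] If $T\circ T'$ is obtained by joining $T$ and $T'$ along a face, then
$N(T\circ T')\le N(T)N(T')$.
\item[(c)] If all legs except $+1$ and $+2$ are one-dimensional, so that $T$ is a
matrix, then $N(T)=\|T\|_4$.
\item[(d)] $N(A)=e^f$, and $\tTr A_L\ge e^{fL^d}$ for even $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In Eq.~\eqref{eq:layer}, $M$ is multiplied by a tensor product of
$m_2\cdots m_d$ operators, each of norm $\|O\|_\infty$.

(b) Take any network of tensors $T_x$ on an even torus, with value $Z$.
H\"older's inequality gives
$|Z|=|\Tr M_1\cdots M_{m_1}|\le\prod_j\|M_j\|_{m_1}$. Here $\|M_j\|_{m_1}^{m_1}$ is
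the value of the network in which layer $j$ alternates with its mirror image.
Applying the same step to these networks in directions $2,\dots,d$ gives
$|Z|\le\prod_xN_{\mathbf m}(T_x)$. The network generated by $T\circ T'$ consists
of equally many images of $T$ and of $T'$, on a torus $\mathbf m'$ with one side
doubled. Mirror images have the same $N_{\mathbf m'}$, so
$N_{\mathbf m}(T\circ T')\le N_{\mathbf m'}(T)N_{\mathbf m'}(T')$. Now take the limit.

(c) The network splits into loops of four tensors, each with value
$\Tr(TT^\dagger)^2$.

(d) The network generated by $A$ is the Ising model on the torus, and
$N_{\mathbf m}\ge N$.
\end{proof}

In particular, every entry of $T_k$ has modulus at most $N(T_k)\le e^{2^kf}$.
There are at most $\chi^{2d}$ entries, so $f_\chi\le f$ for every scheme. A
related variational property of isometries was used by Czarnik, Dziarmaga and
Ole\'s~\cite{CDO}.

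We also need to look inside a truncated block. Place a tensor $B_x$ at each site
of a box, and define a \emph{nested contraction} recursively. For one site it is
$B_x$. For a larger box, cut the box in two by a coordinate plane, take a nested
contraction of each part, and join the two through an operator of norm at most
one that acts on all legs crossing the cut. Lemma~\ref{lem:N}(a,b) gives
\begin{equation}\label{eq:nested}
 N(\text{nested contraction of the }B_x)\le\prod_xN(B_x).
\end{equation}
Every $T_k$ is a nested contraction of copies of $A$, followed by a map $V_F$ of
norm at most one on each face $F$. This follows by induction. Step (i) along
direction $i$ puts the operator $V_{+i}^TV_{-i}$ on the new cut and
$V_F\otimes V_F$ on each side face. Step (ii) composes the face maps with further
maps of norm at most one.

\section{How accurate can the block-tensor map be?}\label{sec:main}

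\subsection{What can be achieved, in 2D and above}\label{sec:upper}

Throughout, $C,C_1,C_2$ are positive constants that depend only on $d$, and $C$
may change from line to line. High temperature means
$t\le t_d:=(4^{d+1}de^3)^{-1}$.

\begin{theorem}\label{thm:upper}
For $\chi$ larger than a constant depending only on $d$, the following bounds
are achieved by schemes with real isometries.
\begin{enumerate}
\item[(a)] At every temperature, $\varepsilon(\chi)\le C(\log\chi)^{-1/(d-1)}$.
\item[(b)] If $t\le t_d$, then $\varepsilon(\chi)\le\chi^{-\zeta}$ for $d=2$, with
an absolute constant $\zeta>0$, and $\varepsilon(\chi)\le C(\log\chi)^{-2/(d-2)}$
for $d\ge3$.
\end{enumerate}
\end{theorem}

Part (b) uses the following area law, proved in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:hiT}
Let $t\le t_d$, and let $\Omega$ be a box whose sides equal $L$ or $L/2$. View
$A_\Omega$ as a matrix whose row index is any one face. Then
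\[
 \|A_\Omega\|_1\le e^{C_1L^{d-2}}\|A_\Omega\|_2
 \qquad\text{and}\qquad
 \|A_\Omega\|_2\le\|A_\Omega\|_1\le e^{f|\Omega|+C_1L^{d-2}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Rescale $A$ so that $f=0$. Suppose a scheme reaches a real tensor $T$ for $V$
sites with $\tTr T\ge\frac12$. The trace has at most $\chi^d$ terms, so one of
them is at least $\frac12\chi^{-d}$. Keep only the basis state that this term
uses in each direction. From then on the tensor is a number, and
\begin{equation}\label{eq:close}
 f-f_\chi\le V^{-1}\log(2\chi^d).
\end{equation}

(a) Let $L$ be the largest power of two with $2^{L^{d-1}}\le\chi$. We reach
$A_L$ without truncation, and $\tTr A_L\ge1$ by Lemma~\ref{lem:N}(d). Use
Eq.~\eqref{eq:close} with $V=L^d$.

(b) Let $L$ be a power of two, and put
\[
 K=d\log_2L,\qquad \ell=L^{d-2}+\log L,\qquad
 \chi_0=\lfloor\chi^{2^{1-d}}\rfloor .
\]
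Let $A^{(k)}$ be the exact tensor after $k$ steps. Lemma~\ref{lem:hiT} bounds its
norms by $\mu_k=\exp(C_12^{(d-2)\lceil k/d\rceil})$, and
$\prod_{k\le K}\mu_k\le e^{C\ell}$.

We construct $T_k$ for $k\le K$ with bond dimension $\chi_0$. Using the
isometries, regard $T_k$ as a tensor on the leg spaces of $A^{(k)}$, and let
$\delta_k=\|T_k-A^{(k)}\|_2$. Thus $\delta_0=0$. If $\delta_k\le1$, then
$X=T_k\circ T_k$ satisfies $\|X-A^{(k+1)}\|_2\le3\mu_k\delta_k$ by
Eq.~\eqref{eq:CS}.

Fix a direction whose legs have just been doubled. Let $Q$ project onto the
states available on these legs, so that $QX=X$. Let $\Pi$ project onto the
$\chi_0$ leading eigenvectors of the face density matrix of $A^{(k+1)}$, or onto
all of them if there are fewer. The same real $Q$ and $\Pi$ serve for both
opposite legs. Every discarded singular value is at most $\mu_{k+1}/\chi_0$, and
their sum is at most $\mu_{k+1}$, so
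$\|(1-\Pi)A^{(k+1)}\|_2\le\mu_{k+1}\chi_0^{-1/2}$.

We truncate with the orthogonal projector $P$ onto the range of $Q\Pi$. This
range consists of available states and has dimension at most $\chi_0$. Since
$(1-P)X=(1-P)Q(1-\Pi)X$,
\[
 \|(1-P)X\|_2\le\|(1-\Pi)X\|_2\le3\mu_k\delta_k+\mu_{k+1}\chi_0^{-1/2}.
\]
Adding the errors of at most $2d$ legs gives
\[
 \delta_{k+1}\le(6d+3)\mu_k\delta_k+2d\,\mu_{k+1}\chi_0^{-1/2}.
\]
By induction,
$\delta_k\le2dk(6d+3)^k\chi_0^{-1/2}\prod_{j\le k}\mu_j\le e^{C\ell}\chi_0^{-1/2}$
for all $k\le K$, provided the last expression is at most one.

Now make $d$ more steps without truncation. The legs have dimension at most
$\chi_0^{2^{d-1}}\le\chi$. The trace of the resulting tensor $T$ is a network of
$2^d$ copies of $T_K$, so Eq.~\eqref{eq:CS} gives
\[
 |\tTr T-\tTr A_{2L}|\le2^d(2\mu_K)^{2^d-1}\delta_K\le e^{C\ell}\chi_0^{-1/2}.
\]
If $\log\chi\ge C_2\ell$ with $C_2$ large enough, the proviso above holds and this
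difference is at most $\frac12$. Then Eq.~\eqref{eq:close} holds with
$V=(2L)^d$. The largest admissible $L$ is at least a constant times
$\chi^{1/C_2}$ for $d=2$, and at least a constant times $(\log\chi)^{1/(d-2)}$ for
$d\ge3$. This gives both bounds.
\end{proof}

\subsection{Exact map in 3D}\label{sec:exact}

We next prove the growth of entropy assumed in Ref.~\cite{LK}, and show that its
consequence for the flow holds in every gauge. A \emph{gauge transformation}
applies an invertible matrix $G_i$ to leg $+i$ and $(G_i^{-1})^T$ to leg $-i$,
for each $i$. It preserves the value $Z_m(T)$ of the translation-invariant
network of $T$ on the torus of side $m$.

\begin{theorem}\label{thm:exact}
Let $d\ge3$, $0<\beta<\infty$, $L\ge2$, and
$\alpha=\tanh^2(2\beta)/\bigl(8\cosh^2(4(d-1)\beta)\bigr)$.
\begin{enumerate}
\item[(a)] The face density matrix of $A_L$ satisfies
$S\ge-\log\|\rho\|_\infty\ge\alpha(L-2)^{d-2}$. If $t\le t_d$, then also
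$S\le2C_1L^{d-2}$.
\item[(b)] If $\hat A_L$ is any multiple of any gauge transform of $A_L$, then
\[
 |Z_m(\hat A_L)|\le e^{-\alpha(L-2)^{d-2}/2}\,\|\hat A_L\|_2^{m^d}
 \qquad(m\ge3).
\]
Hence, if such tensors, padded with zeros, converge in Hilbert--Schmidt norm to
$A_*$ along a sequence $L\to\infty$, then $Z_m(A_*)=0$ for all $m\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call a matrix \emph{$u$-flat} if $\|M\|_\infty^2\le u\|M\|_2^2$. If a matrix
is partitioned into $u$-flat blocks $M_{ij}$, it is itself $u$-flat, because
$\|M\|_\infty^2\le\sum_{ij}\|M_{ij}\|_\infty^2$.

There are $(L-2)^{d-2}$ sites whose open legs are exactly $+1$ and $+2$. Choose a
set $E'$ of at least half of them, no two adjacent. View $A_L$ as a matrix with
row index the face $+1$. Partition it by fixing the indices of all open legs
except those of the sites in $E'$. Summing first over the spins in $E'$, we find
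that each block has the form
\[
 M=\sum_\eta M_\eta,\qquad
 M_\eta=c_\eta\bigotimes_{x\in E'}g(h_x(\eta)),\qquad
 g(h)=\sum_\sigma e^{h\sigma}w_\sigma w_\sigma^T .
\]
Here $\eta$ runs over the configurations of the other spins, $c_\eta>0$ because
$w_\sigma(\tau)>0$, and $|h_x|\le(2d-2)\beta$.

The matrices $M_\eta$ are positive definite. Write $M=XX^T$, where $X$ is the
row of blocks $M_\eta^{1/2}$. Then $M$ has the same nonzero singular values as
$X^TX$, whose blocks $M_\eta^{1/2}M_{\eta'}^{1/2}$ are multiples of tensor
products of $2\times2$ matrices $g(h)^{1/2}g(h')^{1/2}$. The squared singular
values $p_1\ge p_2$ of such a matrix obey
\begin{align*}
 p_1p_2&=\det g(h)\det g(h')=4\sinh^22\beta,\\
 p_1+p_2&=2e^{2\beta}\cosh(h+h')+2e^{-2\beta}\cosh(h-h')
 \le4\cosh2\beta\,\cosh(4(d-1)\beta).
\end{align*}
Thus $p_2/(p_1+p_2)\ge p_1p_2/(p_1+p_2)^2\ge2\alpha$, and each factor is
$e^{-2\alpha}$-flat. Both norms are multiplicative under tensor products. So
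$X^TX$, then $M$, and finally $A_L$ are $e^{-2\alpha|E'|}$-flat. This is the
bound on $\|\rho\|_\infty$. The upper bound follows from Lemma~\ref{lem:hiT},
since $S$ is at most the R\'enyi entropy of order $\frac12$, which is
$2\log(\|A_L\|_1/\|A_L\|_2)$.

(b) By homogeneity we may omit the scalar multiple. We first show that a gauge
transformation cannot lower the norm. This is the criterion for the minimal
canonical form of Acuaviva et al.~\cite{MCF}, and the proof is short. Write
$G_i^\dagger G_i=e^{H_i}$. Let $H$ be the sum over $i$ of $H_i$ acting on leg $+i$
and $-\bar H_i$ acting on leg $-i$. Opposite faces have the same real density
matrix, so $\langle A_L,HA_L\rangle=0$. Jensen's inequality gives
$\|\hat A_L\|_2^2=\langle A_L,e^HA_L\rangle\ge\|A_L\|_2^2$.

In $Z_m(\hat A_L)=Z_m(A_L)$, contract one pair of neighbors first. The pair has
norm $(\Tr\rho^2)^{1/2}\|A_L\|_2^2\le\|\rho\|_\infty^{1/2}\|A_L\|_2^2$. For $m\ge3$
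the pair is not joined to itself, so Eq.~\eqref{eq:CS} and part (a) give the
stated bound. The last assertion follows because $Z_m$ is continuous in the
Hilbert--Schmidt norm, again by Eq.~\eqref{eq:CS}.
\end{proof}

The exact flow therefore approaches neither the high-temperature fixed point,
nor the low-temperature one, nor a critical one. In particular, blocking and
gauge transformations alone cannot replace the rearrangement step in Ebel's
map~\cite{Ebel}.

\subsection{Truncated map in 3D}\label{sec:trunc}

Theorem~\ref{thm:exact} does not bound $f-f_\chi$. After the first truncation a
scheme no longer acts on $A_L$, and a large discarded weight of $\rho$ need not
mean a large change in the partition function. The following result deals with
the whole sequence of truncations at once. Put
\begin{equation}\label{eq:const}
 \lambda=e^{4\beta},\qquad
 \gamma=\frac{\lambda-1}{4(1+\lambda^d)},\qquad
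 \kappa=\frac{\gamma^4}{24\lambda}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge3$, $0<\beta<\infty$ and $\chi\ge2$. Every block-tensor scheme with bond
dimension $\chi$ satisfies
\[
 f-f_\chi\ge\frac\kappa8\left(\frac{\kappa}{2d\log\chi}\right)^{2/(d-2)} .
\]
In 3D this is Eq.~\eqref{eq:headline} with $c=\kappa^3/288$.
\end{theorem}

The proof shows that a block loses a fixed factor of the partition function at
every site of one of its edges, and that $\chi$ states per face can make up for
only a power of $\chi$.

We detect the loss with the Pauli matrix
$Y=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. For a one-site
tensor $B$, treat leg $+1$ as a row index and leg $+2$ as a column index, and
write $OB$ and $BO$ for the corresponding matrix products. For $0\le q<1$ define
$B_q$ by
\begin{equation}\label{eq:Bq}
 B_q+q\,YB_qY=A .
\end{equation}
Appendix~\ref{app:site} proves the following estimates.

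\begin{lemma}\label{lem:site}
For $-1\le\theta\le1$ and $0\le q\le1/(4\lambda)$,
\begin{align}
 N(e^{\theta Y}A)&\le e^{\lambda\theta^2}N(A),\label{eq:one}\\
 N(B_q)&\le e^{-\gamma q+2\lambda q^2}N(A).\label{eq:two}
\end{align}
\end{lemma}

Thus $Y$ on one leg has no effect at first order, while $Y$ on two adjacent legs
does. The next lemma turns this correlation between adjacent faces into a loss
for every product of face states.

\begin{lemma}\label{lem:edge}
Let $\tilde A$ be a nested contraction of copies of $A$ on a cube of side $L$.
Contract each face of $\tilde A$ with a vector of norm at most one. The result
has modulus at most $\exp(fL^d-\kappa L^{d-2})$.
\end{lemma}

\begin{proof}
Rescale $A$ so that $N(A)=1$. Let $E$ be the set of the $n=L^{d-2}$ sites that
lie on both faces $+1$ and $+2$. Contract all other faces with their vectors.
This leaves a matrix $W$ with row index the face $+1$ and column index the face
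$+2$. It suffices to show that $a:=\|W\|_\infty\le e^{-\kappa n}$, and we may
assume $a>0$.

Keep these vectors and all operators on the cuts fixed, and replace $A$ by $B_x$
at each $x\in E$. The resulting matrix $W[B]$ is linear in each $B_x$. By
Eq.~\eqref{eq:nested} and Lemma~\ref{lem:N}(a,c),
\begin{equation}\label{eq:W4}
 \|W[B]\|_4\le\prod_{x\in E}N(B_x).
\end{equation}
The legs $+1$ and $+2$ of a site $x\in E$ are open. Multiplying $B_x$ by $Y$ on
the left or right therefore multiplies $W[B]$ on that side by $Y_x$, the matrix
$Y$ acting on the leg of $x$. For $I\subseteq E$ put $Y_I=\prod_{x\in I}Y_x$.

Choose
\[
 q=\frac{\gamma^3}{4\lambda},\qquad r=\gamma q,\qquad s=\frac q\gamma\le1,
\]
so that $q=\sqrt{rs}$. Let $W'$ be the matrix with $B_q$ at all sites of $E$. By
Eq.~\eqref{eq:Bq},
\[
 W=\sum_{I\subseteq E}q^{|I|}\,Y_IW'Y_I .
\]
Take unit vectors with $W\psi=a\phi$. Let $\Phi$ and $\Psi$ be the matrices whose
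columns, indexed by $I$, are $s^{|I|/2}Y_I\phi$ and $r^{|I|/2}Y_I\psi$. H\"older's
inequality gives
\begin{equation}\label{eq:holder}
 a=\langle\phi,W\psi\rangle=\Tr(\Phi^\dagger W'\Psi)
 \le\|\Phi\|_4\,\|W'\|_4\,\|\Psi\|_2 .
\end{equation}
For the last two factors, Eqs.~\eqref{eq:two} and~\eqref{eq:W4} and
$\|Y\|_\infty=1$ give
\begin{equation}\label{eq:easy}
 \|W'\|_4\le e^{(-\gamma q+2\lambda q^2)n},\qquad
 \|\Psi\|_2\le(1+r)^{n/2}\le e^{rn/2}.
\end{equation}

For the first factor we use $\phi=W\psi/a$. Equations~\eqref{eq:one}
and~\eqref{eq:W4} show that, for every $y\in[-1,1]^E$,
\begin{equation}\label{eq:tilt}
 \bigl\|e^{s\sum_xy_xY_x}\phi\bigr\|
 \le a^{-1}\bigl\|e^{s\sum_xy_xY_x}W\bigr\|_4\le a^{-1}e^{\lambda s^2n}.
\end{equation}
The $Y_x$ are commuting Hermitian matrices. Let $y$ and $y'$ be independent
samples of their joint eigenvalues in the state $\phi$. Then
\begin{align*}
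 \|\Phi\|_4^4
 &=\sum_{I,J}s^{|I|+|J|}\langle\phi,Y_IY_J\phi\rangle^2
 =\mathbb E_{y,y'}\prod_{x\in E}(1+sy_xy'_x)^2\\
 &\le\mathbb E_{y,y'}\,e^{2s\sum_xy_xy'_x}
 =\mathbb E_y\bigl\|e^{s\sum_xy_xY_x}\phi\bigr\|^2
 \le a^{-2}e^{2\lambda s^2n},
\end{align*}
where the last step is Eq.~\eqref{eq:tilt}. Insert this and Eq.~\eqref{eq:easy}
into Eq.~\eqref{eq:holder}. Since $\gamma\le\frac12$,
\[
 \frac{3\log a}{2n}\le\frac{\lambda s^2}2-\gamma q+2\lambda q^2+\frac r2
 \le-\frac{\gamma q}2+\frac{\lambda q^2}{\gamma^2}
 =-\frac{\gamma^4}{16\lambda}.
\]
Hence $a\le e^{-\kappa n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a power of two and $k=d\log_2L$. By Section~\ref{sec:RP}, each entry of
$T_k$ is a nested contraction on the cube of side $L$, with each face $F$
contracted with a row of $V_F$. These rows have norm at most one, so
Lemma~\ref{lem:edge} applies. There are at most $\chi^{2d}$ entries, and hence
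\[
 \|T_k\|_2\le\chi^d\exp(fL^d-\kappa L^{d-2}).
\]
By Eq.~\eqref{eq:fchi},
\[
 f-f_\chi\ge\frac\kappa{L^2}-\frac{d\log\chi}{L^d}.
\]
Take the smallest power of two with $\kappa L^{d-2}\ge2d\log\chi$. The right-hand
side is then at least $\kappa/(2L^2)$, and $L\le2(2d\log\chi/\kappa)^{1/(d-2)}$.
\end{proof}

The proof used the bound $\chi$ only at steps where the block is a cube. It
therefore allows unlimited intermediate bond dimensions, and it covers the map of
Ref.~\cite{LK} that contracts $2^d$ tensors before truncating.

The model entered the proof only through Lemmas~\ref{lem:N}(d)
and~\ref{lem:site}, with $Y$ Hermitian of norm one, $\lambda\ge1$ and
$0<\gamma\le\frac12$. Appendix~\ref{app:site} verifies these inputs for every
nearest-neighbor model with finitely many states (at least two), positive site
weights, and a positive definite matrix of positive bond weights. With a
model-dependent $\kappa>0$, Theorem~\ref{thm:main} thus also holds for the
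ferromagnetic Potts model and for the Ising model in a magnetic field.

\section{Conclusion and remarks}\label{sec:conclusion}

The 3D block-tensor map fails both criteria of Section~\ref{sec:criteria} at
every finite positive temperature. Its exact flow has no limit with a nonzero
partition function in any gauge. Its best free-energy error lies between
constant multiples of $(\log\chi)^{-2}$ and $(\log\chi)^{-1/2}$. At a fixed high
temperature, Theorems~\ref{thm:upper} and~\ref{thm:main} give the difference
between 2D and 3D a precise form: as $\chi\to\infty$,
\[
 \varepsilon(\chi)\le\chi^{-\zeta}\ \text{ in 2D},\qquad
 \varepsilon(\chi)\asymp\frac1{(\log\chi)^2}\ \text{ in 3D},\qquad
 \varepsilon(\chi)\asymp\frac1{\log\chi}\ \text{ in 4D}.
\]
One consequence is that a power law in $1/\chi$ cannot be the asymptotic form of
the HOTRG free-energy error in 3D or 4D, however well the isometries are
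optimized.

The results have several limits. The constants are small: Eq.~\eqref{eq:const}
gives $\kappa\approx5\times10^{-9}$ for $d=3$ and $\beta=0.22$. Theorem~\ref{thm:main}
therefore constrains the rate of convergence, and does not estimate the errors
at the bond dimensions used today. We have proved that the exponent is optimal
only at high temperature, and we have not shown that the usual HOTRG isometries
attain it. The theorem concerns the infinite-volume estimate obtained from the
symmetric initial tensor. It does not cover extrapolations from small volumes,
oblique projectors of norm larger than one, or schemes that split and regroup
tensors between blocking steps.

The proof also indicates where a better scheme should act. It relies on the fact
that the four tensors around an edge of a block are never modified together, so
that correlations around that edge must be carried by the retained face states.
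The maps of Refs.~\cite{Gilt,LK2,Ebel} do act on such groups of tensors. It would
be valuable to determine the rate of convergence in $\chi$ of a 3D filtering
scheme at the critical point.

\appendix

\section{One-site estimates}\label{app:site}

\begin{proof}[Proof of Eq.~\eqref{eq:one}]
Consider the network generated by $e^{\theta Y}A$ on a torus with $V$ sites. It is
an Ising model in which the $V/2$ bonds that join two legs $+1$ have weight
\[
 w_\sigma^Te^{2\theta Y}w_{\sigma'}
 =e^{\beta\sigma\sigma'}\cosh2\theta+w_\sigma^TYw_{\sigma'}\sinh2\theta .
\]
The number $w_\sigma^TYw_{\sigma'}$ is purely imaginary. It vanishes for
$\sigma=\sigma'$, and otherwise its squared modulus is
$2\sinh2\beta=(\lambda-1)e^{-2\beta}$. The ratio of the new weight to
$e^{\beta\sigma\sigma'}$ therefore has squared modulus at most
\[
 1+\lambda\sinh^22\theta\le(\cosh2\theta)^{2\lambda}\le e^{4\lambda\theta^2}.
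\]
The value of the network is thus at most $e^{\lambda\theta^2V}$ times the Ising
partition function.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:two}]
Since $Y^2=1$, we have $(1-q^2)B_q=A-qYAY$. The real rank-one projectors
$\pi_\sigma=e^{-\beta}w_\sigma w_\sigma^T$ satisfy $Y\pi_\sigma Y=1-\pi_\sigma$ and
$\Tr\pi_+\pi_-=1/\lambda$. Passing from $A$ to $A-qYAY$ thus replaces $\pi_\sigma$,
on the legs $+1$ and $+2$, by $b_\sigma=\pi_\sigma-q(1-\pi_\sigma)$.

In the generated network these legs form $V/4$ plaquettes with no common sites.
The Ising weight of each plaquette is multiplied by
$\Tr(b_{\sigma_1}b_{\sigma_2}b_{\sigma_3}b_{\sigma_4})/
\Tr(\pi_{\sigma_1}\pi_{\sigma_2}\pi_{\sigma_3}\pi_{\sigma_4})$.
Put $u=\lambda-1$. Up to rotations and a global spin flip, this factor is
\[
\begin{array}{c|l}
 {+}{+}{+}{+}&1+q^4\\
 {+}{+}{+}{-}&1+q^4-u(q+q^3)\\
 {+}{+}{-}{-}&1+q^4+2uq^2\\
 {+}{-}{+}{-}&(1+q^2-2uq)^2-2\lambda^2q^2 .
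\end{array}
\]
The first three lines use $b_\sigma^j=\pi_\sigma+(-q)^j(1-\pi_\sigma)$. The last
uses $\Tr(M^2)=(\Tr M)^2-2\det M$ with $M=b_+b_-$.

For $q\le1/(4\lambda)$ all four values are positive. The second is at most
$(1+q^4)(1-uq)$, and the fourth is at most $(1+q^2)^2-2q^2=1+q^4$. In every case
the factor is at most
\[
 (1+q^4+2uq^2)\bigl(1-uq\,\mathbf 1[\sigma_1\sigma_2\sigma_3\sigma_4=-1]\bigr).
\]
Given all other spins, an Ising spin takes either value with probability at
least $1/(1+\lambda^d)$. Hence the last bracket has conditional expectation at
most $1-4\gamma q$, given the spins outside its plaquette. Averaging the
plaquettes one at a time, we obtain
\[
 \log\frac{N(B_q)}{N(A)}\le-\gamma q+\frac{q^4+2uq^2}4-\log(1-q^2)
 \le-\gamma q+2\lambda q^2 .\qedhere
\]
\end{proof}

\paragraph{Other models.}
Write the positive definite matrix of bond weights as $w_\sigma^Tw_{\sigma'}$,
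where the real vectors $w_\sigma$ form a basis. Let
$A=\sum_\sigma p_\sigma w_\sigma^{\otimes2d}$ with site weights $p_\sigma>0$. This
tensor equals its mirror images, so Lemma~\ref{lem:N}(d) holds. Fix two states
$1$ and $2$. Choose a purely imaginary antisymmetric $Y$ of norm one such that
$w_\sigma^TYw_{\sigma'}=0$ unless $\{\sigma,\sigma'\}=\{1,2\}$.

In the network generated by $e^{\theta Y}A$, the first-order change of each bond
weight is imaginary. Its modulus changes by a factor $1+O(\theta^2)$, which gives
Eq.~\eqref{eq:one} for large enough $\lambda$.

In the network generated by $B_q=A-qYAY+O(q^2)$, the plaquette factor is real and
equals
\[
 1-q\sum_{j=1}^4
 \frac{(w_{\sigma_{j-1}}^TYw_{\sigma_j})(w_{\sigma_j}^TYw_{\sigma_{j+1}})}
      {(w_{\sigma_{j-1}}^Tw_{\sigma_j})(w_{\sigma_j}^Tw_{\sigma_{j+1}})}+O(q^2),
\]
with indices modulo four. Each numerator is either zero or $|w_1^TYw_2|^2>0$, and
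it is positive for the pattern $1212$. Given the spins outside the plaquette,
this pattern has probability bounded below by a positive constant. The same
averaging as above gives $\log(N(B_q)/N(A))\le-\gamma q+O(q^2)$ for small $q$,
with some $\gamma\in(0,\frac12]$. Enlarging $\lambda$ gives Eq.~\eqref{eq:two}.

\section{The block tensor at high temperature}\label{app:cluster}

We use the following standard form of the cluster expansion (see Ref.~\cite{KP}
and Chapter~5 of Ref.~\cite{FV}). Let each polymer $\Gamma$ occupy $v(\Gamma)$
sites and have weight $z(\Gamma)$. Let $\Xi$ be the sum of $\prod z(\Gamma)$ over
families of polymers with no common sites. If
$\sum_{\Gamma\ni x}|z(\Gamma)|e^{2v(\Gamma)}\le1$ for every site $x$, then
\begin{equation}\label{eq:KP}
 \log\Xi=\sum_{\mathcal C}\omega(\mathcal C),\qquad
 \sum_{\mathcal C\ni x}|\omega(\mathcal C)|\,e^{v(\mathcal C)}\le1 .
\end{equation}
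Here a cluster $\mathcal C$ is a multiset of polymers connected through overlaps,
and $v(\mathcal C)$ is the sum of their sizes. The weight $\omega(\mathcal C)$ is
the product of their weights times a coefficient that depends only on the
overlaps and multiplicities.

\begin{proof}[Proof of Lemma~\ref{lem:hiT}]
In the entry $A_\Omega(\tau)$, expand the bond factors $1+t\sigma_x\sigma_y$ and
the leg factors $1+\sqrt t\,\sigma_x\tau_l$, and sum over the spins. Up to a
positive constant, the result is a polymer sum $\Xi$. A polymer is a connected
set of bonds and open legs with even degree at each site. Its weight has a factor
$t$ for each bond and $\sqrt t\,\tau_l$ for each leg $l$. Each of its sites has
degree at least two, so $|z(\Gamma)|\le t^{v(\Gamma)}$. At most $(2de)^v$ connected
sets of $v$ sites contain a given site, and each supports at most $4^{dv}$
polymers. The condition for Eq.~\eqref{eq:KP} therefore holds when $t\le t_d$.

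Identify each face with the layer of sites that carries its legs. Let
$\varrho(x)$ be the second smallest of the $2d$ distances from $x$ to the faces.
At most $C(j+1)^2L^{d-2}$ sites have $\varrho(x)\le j$. For two non-parallel faces
this is a direct count, and two opposite faces contribute only if $L\le4j+2$.
Hence
\[
 R:=\sum_{x\in\Omega}e^{-\varrho(x)}\le CL^{d-2}.
\]

\emph{Trace norm.} Fix a face $F$. A cluster that contains a leg of $F$ at the
site $x$, and also a leg of another face, has $v(\mathcal C)>\varrho(x)$. By
Eq.~\eqref{eq:KP}, all such clusters have total absolute weight at most $R$.
Every other cluster depends only on the indices $\tau'$ of $F$, or only on the
remaining indices $\tau''$. Therefore
\[
 A_\Omega(\tau',\tau'')=\xi(\tau')\,\eta(\tau'')
 \exp\Bigl(\sum_jc_j\,\xi_j(\tau')\,\eta_j(\tau'')\Bigr),
 \qquad\sum_j|c_j|\le R,
\]
where $\xi,\eta>0$ and the functions $\xi_j,\eta_j$ take the values $\pm1$.
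Expanding the exponential writes $A_\Omega$ as a combination of rank-one matrices
of norm $\|\xi\|\|\eta\|$, with coefficients of total modulus at most $e^R$. Also
$A_\Omega\ge e^{-R}\xi\eta^T$ entry by entry. Thus
\[
 \|A_\Omega\|_1\le e^R\|\xi\|\|\eta\|\le e^{2R}\|A_\Omega\|_2 .
\]

\emph{Hilbert--Schmidt norm.} The number $\|A_\Omega\|_2^2$ is the Ising partition
function on two copies of $\Omega$, with each open leg joined to its twin. This
graph has degree $2d$, so the same expansion applies. Share the weight of each
cluster equally among its sites. A site then contributes $\log2+d\log\cosh\beta$,
plus its shares, to $\log\|A_\Omega\|_2^2$. On $\mathbb Z^d$ the same expression
equals $f$.

The sites at distance less than $\varrho(x)$ from either copy of $x$ meet at most
one face. Across that face the two copies fit together as a piece of
$\mathbb Z^d$. The clusters through $x$ with $v(\mathcal C)\le\varrho(x)$ are
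therefore the same in the two graphs. By Eq.~\eqref{eq:KP}, the contribution of
each copy of $x$ differs from $f$ by at most $2e^{-\varrho(x)}$. It follows that
$\|A_\Omega\|_2\le e^{f|\Omega|+2R}$, and hence $\|A_\Omega\|_1\le e^{f|\Omega|+4R}$.
\end{proof}

\end{document}
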